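\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage[margin = 3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\title{Markov factors of power-subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RanK}{\mathbb R_{\mathrm{an}}^{K}}
\newcommand{\cell}{\mathfrak C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
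\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine what becomes of Markov's polynomial inequality on subanalytic sets when irrational powers are allowed. Let $E \subseteq \R^m$ be a fat compact set definable in $\RanK$, where $K$ is a subfield of $\R$. We show that its Markov factors satisfy $M_n(E) \leq \exp(C(\log n)^k)$ for an integer $k \leq [K:\Q]$, and that one can take $k \leq m$ if the exponents are algebraic. In every dimension $m \geq 2$, we give a cusp with algebraic exponents for which $\log M_n$ has exact order $(\log n)^m$.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}
The $n$-th Markov factor $M_n(E)$ of a compact set $E \subseteq \R^m$ measures how large a first order partial derivative of a polynomial of degree at most $n$ can be on $E$, if the polynomial itself is bounded by $1$ on $E$. The set satisfies Markov's inequality if $M_n(E)$ grows at most polynomially in $n$. We consider fat sets, that is, non-empty sets that are the closure of their interior.

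We prove two results on the Markov factors of fat compact power-subanalytic sets. These are the sets defined using restricted analytic functions and powers with exponents in a field $K \subseteq \R$ (see Section \ref{secomin}). The first result is that the growth is always quasi-polynomial: $M_n(E) \leq \exp(C(\log n)^k)$ for some integer $k \leq [K:\Q]$. If the exponents are algebraic, or more generally if $K$ satisfies a Diophantine condition, one can also take $k \leq m$. The second result is that for each $m \geq 2$ an explicit cusp in $\R^m$, with exponents in a number field of degree $m$, attains this bound with $k=m$. So neither bound on $k$ can be lowered in general. Both results come with the corresponding estimates for the pluricomplex Green function $V_E$ near $E$.

A. A. Markov proved in 1889 that $M_n([-1,1]) = n^2$. In several variables, cusps matter. Zerner \cite{zerner} found that Markov's inequality fails on the flat cusp $0 \leq y \leq e^{-1/x}$, whereas Goetgheluck \cite{goet} proved it on the cusps $0 \leq y \leq x^p$. The basic general result is due to Paw{\l}ucki and Ple\'sniak \cite{pp}: if $E$ is fat, compact and subanalytic, then $V_E$ is H\"older continuous and $E$ satisfies Markov's inequality. They show that such a set is uniformly polynomially cuspidal, which means roughly that each of its points is the endpoint of a polynomial arc that moves away from the boundary at a polynomial rate. Very recently, Bia{\l}as-Cie\.z and Pierzcha{\l}a \cite{bcp} proved that Markov's inequality and H\"older continuity of $V_E$ are equivalent for all compact sets.

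The problem of extending the theorem of Paw{\l}ucki and Ple\'sniak to polynomially bounded o-minimal structures goes back to work of Ple\'sniak and Pierzcha{\l}a. Ple\'sniak \cite{pluri} showed that $V_E$ is continuous for fat compact sets definable in such a structure. This gives $M_n(E) = e^{o(n)}$, and we know of no better published bound for general power-subanalytic sets. Pierzcha{\l}a studied the existence of polynomial arcs in \cite{upc}, and obtained Markov's inequality for certain sets defined by generalized power series in \cite{genpower}. The obstacle is that a cusp around the curve $y = x^{\sqrt 2}$ need not contain any polynomial arc that ends at its tip. Our second result shows that a polynomial bound is too much to ask for. The first one supplies the correct substitute for power-subanalytic sets, in all dimensions.

The idea that we use comes from a different subject. To construct $C^r$ and mild parametrizations, Van Hille \cite{vanhille} starts from the Pre-parametrization Theorem of Cluckers, Pila and Wilkie \cite{unif}. He maps the unit cube onto each cell by interpolating between its walls, and makes a power or exponential substitution in the interpolation variables. No cancellation occurs in this interpolation, so the resulting charts still behave like monomials, and they keep a bounded $C^1$-norm. We apply this construction to the graph of the distance to the boundary of $E$. It yields arcs inside $E$ which, after an exponential substitution, are bounded Dirichlet series with a fixed set of frequencies. These take over the role of the polynomial arcs. We then propagate estimates along them by an iteration that combines the Ohsawa--Takegoshi theorem with an inequality of Tur\'an type.

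Section \ref{secprelim} collects the tools and states the main theorems. In Section \ref{secinterm} we construct the arcs and prove the estimate for Dirichlet series. Section \ref{secmain} contains the proofs of the main theorems, some comments on what they leave open, and an application to polynomial meshes.

\section{Preliminaries}\label{secprelim}
We write $|\cdot|$ for the Euclidean norm, $B(z,\rho)$ for the closed complex ball with centre $z$ and radius $\rho$, and $\|\cdot\|_E$ for the supremum norm on $E$. The set $\N$ contains $0$. For $\mu \in \R^r$ and $s \in \CC$ we put $e^{-s\mu} = (e^{-s\mu_1},\ldots,e^{-s\mu_r})$, and a product such as $e^{-s\mu}\zeta$ with $\zeta \in \CC^r$ is taken coordinatewise. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Potential theory}
Let $E \subseteq \R^m$ be fat and compact. With $P$ ranging over the complex polynomials such that $\|P\|_E \leq 1$, define
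\[
M_n(E) = \sup_{\deg P \leq n} \max_{1 \leq i \leq m} \left\| \frac{\partial P}{\partial x_i} \right\|_E, \qquad V_E(z) = \sup_{\deg P \geq 1} \frac{\log|P(z)|}{\deg P} \quad (z \in \CC^m).
\]
Put $V_E[\delta] = \sup\{V_E(z) \mid \dist(z,E) \leq \delta\}$. Cauchy's inequality gives, for every $\delta>0$,
\begin{equation}\label{eqcauchy}
M_n(E) \leq \delta^{-1} \exp(nV_E[\delta]).
\end{equation}
We need two classical estimates in one variable.

\begin{lemma}\label{lemmaharm}
\leavevmode
\begin{enumerate}
\item Let $\psi$ be subharmonic near the disc $|\zeta| \leq R$. Suppose that $\psi \leq H$ on this disc, where $H \geq 0$, and that $\psi \leq 0$ on $[-R,R]$. Then $\psi(\zeta) \leq 2H|\im \zeta|/R$ for $|\zeta| \leq R/2$.
\item Let $\psi$ be subharmonic near the half-plane $\re s \geq 0$ and bounded above on it. Suppose that $\psi(i\tau) \leq a + \epsilon|\tau|^{1/4}$ for all $\tau \in \R$, where $\epsilon > 0$. Then $\psi(\sigma+i\tau) \leq a + \epsilon|\tau|^{1/4} + 2\epsilon\sigma^{1/4}$ for all $\sigma \geq 0$.
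\end{enumerate}
\end{lemma}
\begin{proof}
In the upper half of the unit disc, the harmonic measure of the circular arc is $\frac{2}{\pi}\arctan\frac{2\im\zeta}{1-|\zeta|^2}$. This gives (1). For (2), bound $\psi$ by the Poisson integral of the majorant, and use that $|\tau|^{1/4}$ is subadditive and that $\frac1\pi\int_{\R} |t|^{1/4}(1+t^2)^{-1}dt < 2$.
\end{proof}

Suppose now that $E \subseteq B(0,1)$. Let $\mathcal U_E$ be the set of plurisubharmonic functions $u$ on $\Omega = \{z \in \CC^m \mid |z|<4\}$ such that $u \leq 1$ on $\Omega$ and $u \leq 0$ on $E$. For $0<\delta \leq 1$, put
\[
\omega_E(\delta) = \sup\{u(z) \mid u \in \mathcal U_E,\ \dist(z,E) \leq \delta\}.
\]

\begin{lemma}\label{lemmaomega}
\leavevmode
\begin{enumerate}
\item There is a constant $C = C(E)$ such that $V_E[\delta] \leq C\omega_E(\delta)$ for $0<\delta\leq 1$.
\item If $E$ contains the real ball with centre $x$ and radius $\rho$, then $u(z) \leq 4|z-x|/\rho$ for all $u \in \mathcal U_E$ and $z \in B(x,\rho/4)$.
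\end{enumerate}
\end{lemma}
\begin{proof}
Since $E$ contains a cube, the Bernstein--Walsh inequality for an interval, applied in each variable, shows that $V_E \leq C$ on $\Omega$. Hence $\log|P|/(C\deg P) \in \mathcal U_E$ for every non-constant $P$ with $\|P\|_E \leq 1$, which proves (1). In (2) we may suppose that $\im z \neq 0$. Apply Lemma \ref{lemmaharm}(1) with $R = \rho/2$ to $\zeta \mapsto u(\re z + \zeta \im z/|\im z|)$.
\end{proof}

Let $\Delta \subseteq \CC^r$ be the open polydisc with centre $0$ and radius $2$. The next statement is the Ohsawa--Takegoshi extension theorem for a single point, in the form used by Demailly to approximate plurisubharmonic functions.

\begin{proposition}[\cite{ot}, {\cite[Section 3]{demailly}}]\label{propot}
Let $\psi$ be plurisubharmonic on $\Delta$ and let $\zeta_0 \in \Delta$ with $\psi(\zeta_0) > -\infty$. Then there is a holomorphic function $h$ on $\Delta$ with $\log|h(\zeta_0)| = \psi(\zeta_0)$ and $\int_\Delta |h|^2e^{-2\psi} \leq C$. Consequently, by the mean value inequality,
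\begin{equation}\label{eqot}
|h(\zeta)| \leq C\rho^{-r} \exp\Big(\sup_{B(\zeta,\rho)} \psi\Big) \quad \text{whenever } B(\zeta,\rho) \subseteq \Delta.
\end{equation}
The constants depend only on $r$.
\end{proposition}

\subsection{Exponential sums}
The following is an elementary form of Tur\'an's lemma \cite{turan}. It requires no separation of the numbers $\theta_i$.

\begin{lemma}\label{lemmaturan}
Let $c_l = \sum_{i=1}^M b_i\theta_i^l$ for $l \in \N$, where $b_i,\theta_i \in \CC$ and $|\theta_i| = 1$. Then $|c_j| \leq (1+2j)^M\max_{l<M}|c_l|$ for all $j \in \N$.
\end{lemma}
\begin{proof}
The linear form on $\CC[X]$ that sends $X^l$ to $c_l$ vanishes on the multiples of $\prod_i(X-\theta_i)$. By Newton's interpolation formula, $X^j$ is congruent modulo this product to $\sum_{l<M} d_l (X-\theta_1)\cdots(X-\theta_l)$. Here $d_l$ is the sum of all monomials of degree $j-l$ in $\theta_1,\ldots,\theta_{l+1}$, so $|d_l| \leq \binom jl$. Thus $|c_j| \leq \sum_{l<M}\binom jl 2^l \cdot \max_{l<M}|c_l|$.
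\end{proof}

\begin{definition}[Diophantine]\label{defdioph}
A vector $\mu \in \R^r$ is Diophantine if there are $c,A>0$ such that $|\mu\cdot\nu| \geq c|\nu|^{-A}$ for all non-zero $\nu \in \Z^r$. A field $K \subseteq \R$ is Diophantine if every vector whose coordinates are $\Q$-linearly independent elements of $K$ is Diophantine.
\end{definition}

\begin{remark}\label{remnorm}
Let $\mu_1,\ldots,\mu_r$ be $\Q$-linearly independent elements of a real number field of degree $d$. For $\nu \neq 0$, the norm of $\mu\cdot\nu$ is a non-zero rational number with bounded denominator, so $|\mu\cdot\nu| \geq c|\nu|^{1-d}$. Therefore the field of all real algebraic numbers is Diophantine.
\end{remark}

\subsection{Main results}
The structure $\RanK$ is described in the next subsection. In the first theorem the degree $[K:\Q]$ may be infinite; in particular, one can take $K = \R$.

\begin{theorem*}[Theorem \ref{thmupper}]
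Let $E \subseteq \R^m$ be a fat compact set definable in $\RanK$. Then there exist an integer $k$ with $1 \leq k \leq [K:\Q]$ and constants $c,C>0$ such that, for all $0<\delta\leq1$ and $n \geq 2$,
\[
V_E[\delta] \leq C\exp\big(-c|\log\delta|^{1/k}\big) \quad\text{and}\quad M_n(E) \leq \exp\big(C(\log n)^k\big).
\]
If $K$ is Diophantine, one can moreover take $k \leq m$.
\end{theorem*}

For $K = \Q$ this is the theorem of Paw{\l}ucki and Ple\'sniak. For the second theorem, let $m \geq 2$ and let $1 = \mu_1 < \mu_2 < \cdots < \mu_m$ be a $\Q$-basis of a real number field of degree $m$, for instance $\mu_i = 2^{(i-1)/m}$. Consider the fat compact set
\begin{equation}\label{eqcusp}
Z = \{x \in \R^m \mid 0 \leq x_1 \leq 1,\ |x_i - x_1^{\mu_i}| \leq x_1^{\mu_i+1} \text{ for } i = 2,\ldots,m\}.
\end{equation}

\begin{theorem*}[Theorem \ref{thmlower}]
There exist $c,C>0$ such that, for all large $n$ and all small $\delta>0$,
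\[
c(\log n)^m \leq \log M_n(Z) \leq C(\log n)^m, \qquad c|\log\delta|^{1/m} \leq -\log V_Z[\delta] \leq C|\log\delta|^{1/m}.
\]
\end{theorem*}

Together, the two theorems give the exact worst case for algebraic exponents.

\begin{corollary}
Let $K$ be the field of real algebraic numbers. Among the fat compact sets $E \subseteq \R^m$ definable in $\RanK$, the largest order of growth of $\log M_n(E)$ is $(\log n)^m$.
\end{corollary}

\subsection{Background from o-minimality}\label{secomin}
For a subfield $K$ of $\R$, let $\RanK$ be the real field expanded by all restricted analytic functions and by the functions $x \mapsto x^\lambda$ on $(0,\infty)$, for $\lambda \in K$. Sets and maps definable in it, with parameters, are called power-subanalytic. By a theorem of Miller \cite{miller}, this structure is o-minimal and has field of exponents $K$. In particular, if a definable function is asymptotic to $at^\lambda$ as $t \to 0^+$, with $a \neq 0$, then $\lambda \in K$.

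An open cell $\cell \subseteq (0,1)^m$ is given by conditions $\alpha_i(y_1,\ldots,y_{i-1}) < y_i < \beta_i(y_1,\ldots,y_{i-1})$ for $i = 1,\ldots,m$. Its walls $\alpha_i<\beta_i$ are continuous definable functions on the projection of $\cell$ to the first $i-1$ coordinates.

\begin{definition}[Prepared]\label{defprep}
A function on an open cell is prepared if it is identically zero or of the form $b_1\Theta(b_1,\ldots,b_l)$, where:
\begin{enumerate}
\item each $b_i$ is a monomial with real exponents, which is bounded on the cell together with its first order partial derivatives;
\item $\Theta$ is analytic and nowhere zero near the closure of the image of $(b_1,\ldots,b_l)$.
\end{enumerate}
\end{definition}

We have included the $C^1$-bound in the definition, and absorbed the coefficients of the monomials in $\Theta$. Note that a prepared function has bounded first order partial derivatives. We use the theorem of Cluckers, Pila and Wilkie \cite{unif} in Van Hille's formulation, and only for a single set.

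\begin{theorem}[Pre-parametrization, {\cite[Theorem 3.11]{smoothpara}, \cite[Theorem 2.13]{vanhille}}]\label{prepara}
Let $X \subseteq (0,1)^p$ be definable in $\RanK$ and of dimension $m$. Then $X$ is the union of the images of finitely many definable maps $f: \cell \to X$, each defined on an open cell $\cell \subseteq (0,1)^m$, such that the components of $f$ and the walls of $\cell$ are prepared.
\end{theorem}

\section{Intermediate results}\label{secinterm}
We first construct the arcs (Proposition \ref{proparcs}). Then we rewrite them in terms of few monomials (Lemma \ref{lemmaunif}), and we prove the estimate that will be iterated along them (Proposition \ref{propcontract}).

Let $f: \cell \to X$ be as in Theorem \ref{prepara}. Following \cite[Section 4]{vanhille}, define a bijection $\phi: (0,1)^m \to \cell$ recursively by
\[
\phi_i(v) = \alpha_i + (\beta_i-\alpha_i)v_i,
\]
where the walls are evaluated at $(\phi_1(v),\ldots,\phi_{i-1}(v))$. Van Hille shows that $\phi$ obeys the same estimates on logarithmic derivatives as a monomial. We express the absence of cancellation behind this by means of a class of functions.

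\begin{definition}\label{defclass}
Let $\PP$ be the smallest class of positive functions on $(0,1)^m$ with the following properties.
\begin{enumerate}
\item It contains the positive constants and the coordinates $v_1,\ldots,v_m$.
\item It is closed under sums, products and real powers.
\item It contains $\Theta(h_1,\ldots,h_l)$ whenever $h_1,\ldots,h_l \in \PP$ are bounded and $\Theta$ is analytic and positive near the closure of the image of $(h_1,\ldots,h_l)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemmachart}
The components of $\phi$ and of $f\circ\phi$ belong to $\PP$, and $f \circ \phi$ is Lipschitz.
\end{lemma}
\begin{proof}
Suppose that $\phi_1,\ldots,\phi_{i-1} \in \PP$, and let $\alpha$ and $\beta$ be the walls of $y_i$ composed with these functions. By Definition \ref{defprep}, we have $\beta \in \PP$, and $\alpha = 0$ or $\alpha \in \PP$. In the first case $\phi_i = \beta v_i \in \PP$. In the second case,
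\[
\phi_i = (\alpha+\beta v_i)(1-q), \qquad q = \frac{\alpha v_i}{\alpha+\beta v_i} \in \PP.
\]
Since $\alpha v_i \leq \alpha$ and $\alpha v_i \leq \beta v_i$, we have $q \leq 1/2$. Hence $1-q \in \PP$ by property (3), and $\phi_i \in \PP$. The components of $f$ are positive and prepared, so their compositions with $\phi$ are in $\PP$ too. Finally, by the chain rule and induction on $i$, the first order partial derivatives of $\phi$ and of $f \circ \phi$ are bounded on the cube, which is convex.
\end{proof}

For $v \in (0,1)^m$, $I \subseteq \{1,\ldots,m\}$ and $0<t<1$, let $v_I(t)$ be the point obtained from $v$ by replacing $v_i$ by $t$ for all $i \in I$. Put
\[
\eta = \eta_I(v) = \min\big(\{1/2\} \cup \{v_i \mid i \notin I\}\big).
\]
By a monoid we mean an additive submonoid of $[0,\infty)$. A finitely generated monoid has only finitely many elements below any bound. For a series $R = \sum_\lambda r_\lambda t^\lambda$ with exponents in such a monoid, put $\|R\|_\rho = \sum_\lambda |r_\lambda|\rho^\lambda$. This norm is submultiplicative.

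\begin{lemma}\label{lemmaexpansion}
Let $h \in \PP$ and $I \subseteq \{1,\ldots,m\}$. Then there are $\kappa \in \R$, $N \geq 1$ and a finitely generated monoid $\Lambda$ such that for every $v \in (0,1)^m$ we can write
\[
h(v_I(t)) = at^\kappa(1+R(t)) \quad\text{for } 0<t\leq\eta^N.
\]
Here $\eta^N \leq a \leq \eta^{-N}$, and $R$ is a real series with exponents in $\Lambda\setminus\{0\}$ and $\|R\|_{\eta^N} \leq 1/2$.
\end{lemma}
\begin{proof}
If the exponents of $R$ are at least $\lambda_0>0$, then $\|R\|_{\eta^{N'}} \leq \eta^{(N'-N)\lambda_0}\|R\|_{\eta^N}$ for $N' \geq N$. So a series without constant term whose norm is bounded by a fixed power of $\eta$ becomes smaller than any prescribed power of $\eta$ when we enlarge $N$. As $\eta \leq 1/2$, constants can be absorbed in powers of $\eta$. We use this freely, and argue by induction on the construction of $h$.

Constants and coordinates are clear. For products we multiply the expansions, and for powers we use the binomial series. Consider the sum of $at^\kappa(1+R)$ and $a't^{\kappa'}(1+R')$, with $\kappa \leq \kappa'$. It equals
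\[
(a+a')t^\kappa\Big(1+\frac{aR+a'R'}{a+a'}\Big) \quad\text{or}\quad at^\kappa\Big(1+R+\frac{a'}{a}t^{\kappa'-\kappa}(1+R')\Big),
\]
according as $\kappa = \kappa'$ or $\kappa<\kappa'$. The first expression has the required form because $a$ and $a'$ are positive. The second one has it once we add $\kappa'-\kappa$ to the generators of $\Lambda$.

Finally, let $h = \Theta(h_1,\ldots,h_l)$ be as in property (3), and let $W$ be the compact closure of the image of $(h_1,\ldots,h_l)$. Since $h_i$ is bounded, its exponent $\kappa_i$ is non-negative, and we add it to the generators of $\Lambda$. Then $h_i(v_I(t)) = p_i + R_i(t)$, where $R_i$ has no constant term and $p = (p_1,\ldots,p_l)$ belongs to $W$. By compactness, the Taylor series of $\Theta$ at the points of $W$ converge absolutely on polydiscs of a fixed radius, with a uniform bound. Moreover, $\Theta$ is bounded away from $0$ on $W$. Enlarge $N$ so that the $R_i$ have small norm, and substitute them in the Taylor series at $p$. This gives the expansion with $\kappa = 0$ and $a = \Theta(p)$.
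\end{proof}

\begin{proposition}\label{proparcs}
Let $E \subseteq (0,1)^m$ be a fat compact set definable in $\RanK$. Then there exist finitely many Lipschitz maps $g: (0,1)^m \to E$ whose images cover the interior of $E$, a number $N \geq 1$ and a finitely generated monoid $\Lambda$ with the following property. For all $g$, $v$ and $I$ there are vectors $\gamma_\lambda \in \R^m$ such that, for $0<t\leq\eta^N$,
\[
g(v_I(t)) = \sum_{\lambda\in\Lambda\cap K}\gamma_\lambda t^\lambda, \qquad \sum_\lambda|\gamma_\lambda|\eta^{N\lambda} \leq \eta^{-N}, \qquad \dist\big(g(v_I(t)),\R^m\setminus E\big) \geq \eta^Nt^N.
\]
\end{proposition}
\begin{proof}
Let $d(x) = \dist(x,\R^m\setminus E)$, and apply Theorem \ref{prepara} to the graph $X \subseteq (0,1)^{m+1}$ of $d$ over the interior of $E$. Each map $f\circ\phi$ has the form $(g,d\circ g)$, and $g$ is Lipschitz by Lemma \ref{lemmachart}. Apply Lemma \ref{lemmaexpansion} to the $m+1$ components of each of these maps and to each $I$. The components are bounded, so the exponents $\kappa$ are non-negative. Let $\Lambda$ be generated by these exponents and all the monoids obtained. For $N$ large enough, the first $m$ components give an expansion over $\Lambda$ with the stated bound, and the last component gives the lower bound for the distance.

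Suppose that $\gamma_\lambda \neq 0$ for some $\lambda \notin K$, and take the least such $\lambda$. Subtracting the finitely many earlier terms from $g(v_I(t))$, we obtain a definable map with a component asymptotic to a non-zero multiple of $t^\lambda$. This contradicts Miller's theorem.
\end{proof}

The next lemma is purely algebraic. Its part (b) is a truncated version of Zariski's local uniformization along an arc \cite{zariski}. A congruence modulo $t^N$ means that the coefficients of $t^\lambda$ agree for all $\lambda<N$.

\begin{lemma}\label{lemmaunif}
Let $\FF$ be a field of characteristic $0$, let $W \subseteq \R$ be a $\Q$-vector space of finite dimension $k \geq 1$, and let $N>0$. Let $\gamma$ be an $m$-tuple of finite sums $\sum c_\lambda t^\lambda$, with $c_\lambda \in \FF$ and $0 \leq \lambda \in W$. Then we can write
\[
\gamma \equiv F(Y_1,\ldots,Y_r) \pmod{t^N}, \qquad Y_i = t^{\mu_i}(1+\xi_i).
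\]
Here $r \geq 1$, $F$ is a polynomial map over $\FF$, the numbers $\mu_i \in W$ are positive and $\Q$-linearly independent, and the $\xi_i$ are finite sums over $\FF$ with positive exponents. Either one of the following can be arranged:
\begin{enumerate}
\item[(a)] $r = k$ and all $\xi_i$ are zero;
\item[(b)] $r \leq \min(k,m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following standard fact. Let $\kappa \in \R^r$ be non-zero, and consider finitely many $\nu \in \Q^r$ with $\kappa\cdot\nu>0$. Then $\Q^r$ has a basis $e_1,\ldots,e_r$ with $\kappa\cdot e_i>0$, such that all these $\nu$ lie in $\N e_1+\cdots+\N e_r$. Indeed, choose a simplex in the hyperplane $\{x \mid \kappa\cdot x = 1\}$ whose interior contains the points $\nu/(\kappa\cdot\nu)$. In the basis formed by its vertices, each $\nu$ has positive coordinates. This remains true for a nearby rational basis, which we then divide by a suitable positive integer.

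For (a), let $\kappa$ be a basis of $W$, write the non-zero exponents of $\gamma$ as $\kappa\cdot\nu$, and put $\mu_i = \kappa\cdot e_i$.

For (b), we work with formal series over $\FF$ whose exponents lie in $W$ and are finite in number below any bound. We treat the components of $\gamma$ in turn. After $j$ components we will have $r \leq j$ series $X_i = t^{\kappa_i}(1+R_i)$, where the $\kappa_i$ are positive and $\Q$-linearly independent and the $R_i$ have positive exponents. Each of the first $j$ components will be congruent to a finite linear combination of monomials $X^\nu$ with $\nu \in \Q^r$ and $\kappa\cdot\nu \geq 0$. Rational powers are defined by the binomial series.

Let $G$ be the next component, and let $\Lambda$ be the monoid generated by the exponents of $G$ and of the $R_i$. It has finitely many elements below $N$. Suppose that the lowest term $ct^\lambda$ of $G$ has $\lambda<N$ and that $\lambda = \kappa\cdot\nu$ with $\nu \in \Q^r$. Then replace $G$ by $G - cX^\nu$. The exponents stay in $\Lambda$ and the lowest one increases, so this can be repeated only finitely often. At the end, either $G \equiv 0$, or the exponent of the lowest term $ct^\lambda$ is not in the $\Q$-span of the $\kappa_i$. In the latter case put $X_{r+1} = G/c$. This completes the step.

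When all components have been treated, we have $r \leq \min(k,m)$. If $r = 0$, then $\gamma$ is congruent to a constant and we may use any single $Y_1$. Otherwise, apply the fact above to the non-zero $\nu$ that occur, and put $Y_i = X^{e_i}$. Discarding the terms of $\xi_i$ with exponent at least $N$ does not affect the congruence.
\end{proof}

We now come to the analytic step. It says that a Dirichlet series which is bounded on a long enough real interval loses a fixed proportion of its logarithmic size on a whole vertical line.

\begin{proposition}\label{propcontract}
Let $\mu \in (0,\infty)^r$. Every sufficiently large constant $C_0$, depending only on $\mu$, has the following property. Let $D \geq 1$ and $L \geq C_0D^{r-1}$. Let $h$ be holomorphic near the closed unit polydisc of $\CC^r$, put $f(s) = h(e^{-s\mu})$, and suppose that $|f| \leq 1$ on $[0,2L]$.
\begin{enumerate}
\item Let $e^{-D} \leq \epsilon \leq 1$. If $\log|f(i\tau)| \leq DL + \epsilon|\tau|^{1/4}$ for all $\tau \in \R$, then
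\[
\log|f(L+i\tau)| \leq \tfrac34DL + \epsilon|\tau|^{1/4} \quad\text{for all } \tau\in\R.
\]
\item Let $\mu$ be Diophantine and $D \geq C_0$. If $\log|h| \leq DL$ on the closed unit polydisc, then $\log|h(\zeta)| \leq \frac45DL$ whenever $|\zeta_i| \leq e^{-L\mu_i}$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $H = DL$, so that $H \geq L \geq C_0$ and $H \geq C_0D^r$. The constants $c$ and $C$ below depend only on $\mu$, and not on $C_0$. Write $h = \sum_{\nu\in\N^r}a_\nu\zeta^\nu$, where $\sum|a_\nu|<\infty$.

We prove (1). By Lemma \ref{lemmaharm}(2), we have $\log|f| \leq H+4L^{1/4} \leq 2H$ on the disc $|s-L| \leq L$. Lemma \ref{lemmaharm}(1) then gives
\begin{equation}\label{eqshort}
|f(L+i\tau)| \leq e^{H/2} \quad\text{for } |\tau| \leq L/8.
\end{equation}

Next, we remove the high frequencies. Fix a function $\chi$ of Gevrey class $2$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $\chi(\lambda) = \int_{\R}\Phi(t)e^{-i\lambda t}dt$, where $|\Phi(t)| \leq Ce^{-c|t|^{1/2}}$. Put
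\[
p(s) = \sum_\nu a_\nu\chi\Big(\frac{\mu\cdot\nu}{D}\Big)e^{-(\mu\cdot\nu)s} = \int_{\R}\Phi(t)f(s+it/D)\,dt.
\]
Since $\int|\Phi(t)|e^{|t|^{1/4}}dt$ is finite, we have $|p(i\tau)| \leq C\exp(H+\epsilon|\tau|^{1/4})$. Only terms with $\mu\cdot\nu>D$ occur in $f-p$. Hence $e^{Ds}(f-p)(s)$ is bounded for $\re s \geq 0$. We apply Lemma \ref{lemmaharm}(2) to the logarithm of its modulus. As $DL = H$, we obtain
\begin{equation}\label{eqtail}
|(f-p)(L+i\tau)| \leq C\exp\big(2L^{1/4}+\epsilon|\tau|^{1/4}\big) \quad\text{for all } \tau\in\R.
\end{equation}
By (\ref{eqshort}) and (\ref{eqtail}), we have $|p(L+i\tau)| \leq 2e^{H/2}$ for $|\tau| \leq L/8$.

We extend this bound along an arithmetic progression. Put $\ell = 2\pi/\mu_1$, and write a given $\tau$ as $\pm(\tau_0+j\ell)$ with $0 \leq \tau_0<\ell$ and $j \in \N$. The sequence $c_l = p(L\pm i(\tau_0+l\ell))$ is a linear combination of geometric sequences with ratios $e^{\mp i\ell\mu\cdot\nu}$, where $\mu\cdot\nu \leq 2D$. These ratios do not depend on $\nu_1$. So their number $M$ is at most $CD^{r-1}$, and $M\ell \leq L/8$ if $C_0$ is large. Lemma \ref{lemmaturan} yields
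\[
|p(L+i\tau)| \leq 2e^{H/2}(1+\mu_1|\tau|)^M.
\]
With $X = \epsilon|\tau|^{1/4}/(4M)$, we have $1+\mu_1|\tau| \leq (1+\mu_1)(4M/\epsilon)^4e^{4X}$. Since $\log(4M/\epsilon) \leq CD$, it follows that
\[
M\log(1+\mu_1|\tau|) \leq CD^r+\epsilon|\tau|^{1/4} \leq H/8+\epsilon|\tau|^{1/4}.
\]
Together with (\ref{eqtail}), this proves (1).

For (2), put $b_\nu = a_\nu e^{-L\mu\cdot\nu}$. It suffices to show that $\sum|b_\nu| \leq e^{4H/5}$. By Cauchy's inequality $|a_\nu| \leq e^{DL}$, so
\[
\sum_{\mu\cdot\nu>D}|b_\nu| \leq \sum_{\mu\cdot\nu>D}e^{-(\mu\cdot\nu-D)} \leq CD^r.
\]
Let $q(\tau) = \sum_{\mu\cdot\nu\leq D}b_\nu e^{-i(\mu\cdot\nu)\tau}$. By (1) with $\epsilon = e^{-D}$, we have $|q(\tau)| \leq 4e^{3H/4}$ for $|\tau| \leq e^{4D}$. The sum $q$ has at most $CD^r$ terms, and its frequencies are at least $cD^{-A}$ apart, with $A$ as in Definition \ref{defdioph}. Let $b_\nu$ be a coefficient of $q$ of largest modulus. Averaging $q(\tau)e^{i(\mu\cdot\nu)\tau}$ over $|\tau| \leq e^{4D}$ gives
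\[
|b_\nu| \leq 4e^{3H/4}+CD^{r+A}e^{-4D}|b_\nu|.
\]
As $D \geq C_0$, we get $|b_\nu| \leq 8e^{3H/4}$. Hence $\sum|b_\nu| \leq CD^re^{3H/4} \leq e^{4H/5}$.
\end{proof}

\section{Proofs of the main theorems}\label{secmain}
The upper bound is reduced to a statement about thin tubes around the monomial curve $s \mapsto e^{-s\mu}$. The lower bound is obtained from explicit polynomials adapted to the same curve.

\subsection{Proof of the first main result}
We state the result on tubes, deduce the theorem from it, and then prove it.

\begin{proposition}\label{propmodel}
Let $\mu \in (0,\infty)^r$ and $N \geq 1$. There exist $c,S_0>0$, depending only on $\mu$ and $N$, such that the following holds for all $S \geq S_0$. Let $\Gamma: [0,S] \to \CC^r$ satisfy $|e^{s\mu_i}\Gamma_i(s)-1| \leq e^{-S/N}$ for all $i$ and $s$. Suppose that $\Gamma(s) = e^{-s\mu}$ for all $s$, or that $\mu$ is Diophantine. Let $U \leq 1$ be plurisubharmonic on $\Delta$, with $U \leq 0$ on $B(\Gamma(s),e^{-NS})$ for every $s \in [0,S]$. Then
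\[
U(0) \leq \exp(-cS^{1/r}).
\]
\end{proposition}

\begin{theorem}\label{thmupper}
Let $E \subseteq \R^m$ be a fat compact set definable in $\RanK$. Then there exist an integer $k$ with $1 \leq k \leq [K:\Q]$ and constants $c,C>0$ such that, for all $0<\delta\leq1$ and $n \geq 2$,
\[
V_E[\delta] \leq C\exp\big(-c|\log\delta|^{1/k}\big) \quad\text{and}\quad M_n(E) \leq \exp\big(C(\log n)^k\big).
\]
If $K$ is Diophantine, one can moreover take $k \leq m$.
\end{theorem}
\begin{proof}
After shrinking and translating $E$, we may suppose that $E \subseteq (0,1)^m\cap B(0,1)$. Let $N$ and $\Lambda$ be given by Proposition \ref{proparcs}, and let $W \subseteq K$ be the $\Q$-span of $1$ and $\Lambda\cap K$. Put $k = \min(m,\dim W)$ if $K$ is Diophantine, and $k = \dim W$ otherwise.

The bound on $M_n(E)$ follows from the bound on $V_E[\delta]$ by taking $|\log\delta| = (c^{-1}\log n)^k$ in (\ref{eqcauchy}). By Lemma \ref{lemmaomega}(1), it therefore suffices to find $c>0$ such that $\omega_E(e^{-T}) \leq \exp(-cT^{1/k})$ for all large $T$. Suppose that there is no such $c$. Since $E$ is fat, we find numbers $T_j \to \infty$, functions $u_j \in \mathcal U_E$, points $z_j \in \CC^m$ and interior points $x_j$ of $E$ such that
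\begin{equation}\label{eqbad}
|z_j-x_j| \leq 2e^{-T_j}, \qquad u_j(z_j) > \exp\big(-T_j^{1/k}/j\big).
\end{equation}

Fix a non-principal ultrafilter on the set of indices. From now on we omit the index $j$, and statements about sequences are meant to hold for all $j$ in a set of the ultrafilter. Call a real sequence $a$ \emph{moderate} if $|a| \leq e^{cT}$ for every constant $c>0$, and \emph{negligible} if $|a| \leq e^{-cT}$ for some constant $c>0$. The moderate sequences form a ring, and the negligible ones form an ideal in it. A moderate sequence that is not negligible has a moderate inverse. So the quotient $\FF$ is a field containing $\R$. (It is a variant of Robinson's field of asymptotic numbers.)

We have $x = g(v)$ for one fixed map $g$ of Proposition \ref{proparcs}. Let $I$ be the set of $i$ such that $v_i$ is negligible. Then $1/\eta$ is moderate, where $\eta = \eta_I(v)$. Hence each coefficient $\gamma_\lambda$ of $g(v_I(t))$ is moderate. Since $g$ is Lipschitz and $\gamma_0 = \lim_{t\to0}g(v_I(t))$, the distance $|\gamma_0-x|$ is negligible.

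Apply Lemma \ref{lemmaunif} over $\FF$, modulo $t^{N+1}$, to the finite sum $\sum_{\lambda<N+1}\gamma_\lambda t^\lambda$. We use (b) if $K$ is Diophantine, and (a) otherwise. In both cases $r \leq k$. Represent the coefficients of $F$ and of the $\xi_i$ by moderate sequences. The integer $r$, the degree of $F$ and all exponents are independent of $j$. The difference between $\sum_{\lambda<N+1}\gamma_\lambda t^\lambda$ and $F(Y(t))$ is a finite sum with moderate coefficients, and those of exponent less than $N+1$ are negligible. For $t \leq \eta^N$, the remaining terms of $g(v_I(t))$ contribute at most $\eta^{-N}(t/\eta^N)^{N+1}$. Thus there are a moderate sequence $A$ and a constant $c_0>0$ such that, with $w = e^{-c_0T}$,
\begin{equation}\label{eqapprox}
|z-F(0)| \leq w, \qquad |g(v_I(t))-F(Y(t))| \leq At^{N+1}+w \quad\text{for } 0<t\leq\eta^N.
\end{equation}

Choose a constant $N_1 \geq 2N+2$ such that all exponents of the $\xi_i$ exceed $1/N_1$. Put $S = c_0T/N_1$, so that $w = e^{-N_1S}$. Every moderate sequence is at most $e^{cS}$, for any constant $c>0$. Now substitute $t = e^{-S-s}$, with $0 \leq s \leq S$. Then
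\[
t \leq \eta^N, \qquad At^{N+1}+w \leq \tfrac12\eta^Nt^N, \qquad |\xi_i(t)| \leq e^{-S/N_1}.
\]
By (\ref{eqapprox}) and Proposition \ref{proparcs}, the set $E$ contains the real ball with centre $F(Y(t))$ and radius $e^{-(2N+1)S}$.

Define
\[
\Gamma(s) = e^{S\mu}Y(e^{-S-s}), \qquad G(\zeta) = z+F(e^{-S\mu}\zeta)-F(0).
\]
The non-constant coefficients of $G$ are negligible. So $G$ maps $\Delta$ into $\Omega$, with Lipschitz constant at most $1$. If $\zeta \in B(\Gamma(s),w)$, then $G(\zeta)$ lies within $2w$ of $F(Y(e^{-S-s}))$, and Lemma \ref{lemmaomega}(2) gives
\[
u(G(\zeta)) \leq 8we^{(2N+1)S} \leq 8e^{-S}.
\]
Therefore Proposition \ref{propmodel}, with $N_1$ in place of $N$, applies to $U = u\circ G-8e^{-S}$. Since $G(0) = z$, we conclude that
\[
u(z) \leq \exp(-cS^{1/r})+8e^{-S} \leq \exp(-c'T^{1/k})
\]
for a constant $c'>0$ that does not depend on $j$. This holds for infinitely many $j$, which contradicts (\ref{eqbad}).
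\end{proof}

\begin{proof}[Proof of Proposition \ref{propmodel}]
Put $w = e^{-NS}$. Let $C_0$ be as in Proposition \ref{propcontract}, and so large that $e^{-C_0\mu_i} \leq 1/2$ for all $i$. All constants depend only on $\mu$ and $N$, and $S$ is large.

\emph{First case: $\Gamma(s) = e^{-s\mu}$.} Put
\[
C_1 = \max(C_0,8(rN+1)), \quad D = S^{1/r}, \quad L = C_1D^{r-1}, \quad H = DL = C_1S,
\]
and $J = \lfloor D/C_1\rfloor-1$. Then $(J+1)L \leq S$. For $0 \leq j \leq J$, put $a_j = (7/8)^j$ and $w_j = w(1-j/(2J))$. We show by induction on $j$ that
\begin{equation}\label{eqinduction}
U\big(e^{-(jL+i\tau)\mu}+b\big) \leq a_j+\frac{e^{-D}}{H}|\tau|^{1/4} \quad\text{for all } \tau\in\R \text{ and } b \in B(0,w_j).
\end{equation}
For $j = 0$ this holds because $U \leq 1$. Suppose that it holds for some $j<J$. Let $\zeta_0 = e^{-((j+1)L+i\tau_0)\mu}+b$ with $|b| \leq w_{j+1}$. We may suppose that $U(\zeta_0)>-\infty$. Let $h$ be given by Proposition \ref{propot} for $\psi = HU/a_j$ and this point. We use (\ref{eqot}) with $\rho = w/(2J)$, and write $Q = C\rho^{-r}$ for the factor that appears there. Note that $\log Q \leq (rN+1)S \leq H/8$. Put
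\[
f(s) = Q^{-1}h\big(e^{-(jL+s)\mu}+b\big), \qquad \epsilon = e^{-D}/a_j \in [e^{-D},1].
\]
We have $|b|+\rho \leq w_j$. So (\ref{eqinduction}) gives $\log|f(i\tau)| \leq H+\epsilon|\tau|^{1/4}$. As $(j+2)L \leq S$, the hypothesis on $U$ gives $|f| \leq 1$ on $[0,2L]$. By Proposition \ref{propcontract}(1),
\[
\frac{H}{a_j}U(\zeta_0) = \log Q+\log|f(L+i\tau_0)| \leq \frac78H+\epsilon|\tau_0|^{1/4}.
\]
This is (\ref{eqinduction}) for $j+1$.

Now choose $\sigma \leq CS$ such that $b = -e^{-(JL+\sigma)\mu}$ satisfies $|b| \leq w/2 = w_J$. Apply Lemma \ref{lemmaharm}(2) to $s \mapsto U(e^{-(JL+s)\mu}+b)$ at $s = \sigma$. We obtain
\[
U(0) \leq a_J+2e^{-D}\sigma^{1/4}/H \leq e^{-cD}.
\]

\emph{Second case: $\mu$ is Diophantine.} Put
\[
D = \Big(\frac{S}{NC_0}\Big)^{1/r}, \quad L = C_0D^{r-1}, \quad H = (rN+1)S, \quad \theta = 1-\frac{1}{6N(rN+1)}.
\]
Then $DL = S/N$. Write $\Delta_\sigma = e^{-\sigma\mu}\Delta$. We claim that if $0 \leq \sigma \leq S-2L$, $a>0$ and $U \leq a$ on $\Delta_\sigma$, then $U \leq \theta a$ on $\Delta_{\sigma+2L}$. Starting from $\sigma = 0$ and $a = 1$, the claim can be applied $\lfloor ND/2\rfloor$ times, and this proves the proposition.

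To prove the claim, let $\psi(\zeta) = HU(e^{-\sigma\mu}\zeta)/a$, so that $\psi \leq H$ on $\Delta$. Let $\zeta_0 \in \Delta_{2L}$ with $\psi(\zeta_0)>-\infty$, and take $h$ as in Proposition \ref{propot}. By (\ref{eqot}) and Cauchy's inequality, $h$ and its gradient are bounded by $Ce^H$ on the polydisc of radius $5/4$. For $0 \leq s \leq 2L$, put $p_s = e^{\sigma\mu}\Gamma(\sigma+s)$. Multiplication by $e^{-\sigma\mu}$ does not increase distances, so $\psi \leq 0$ on $B(p_s,w)$. Hence $|h(p_s)| \leq Cw^{-r} = Ce^{H-S}$. Moreover, $|p_s-e^{-s\mu}| \leq re^{-S/N}$. Thus, for some constant $C_2$,
\[
|h| \leq C_2e^H \text{ on the closed unit polydisc}, \qquad |h(e^{-s\mu})| \leq C_2e^{H-DL} \text{ for } 0\leq s\leq2L.
\]
We have $|\zeta_{0,i}|<2e^{-2L\mu_i} \leq e^{-L\mu_i}$. Proposition \ref{propcontract}(2), applied to $h/(C_2e^{H-DL})$, gives
\[
\psi(\zeta_0) \leq \log C_2+H-DL/5 \leq H-S/(6N) = \theta H. \qedhere
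\]
\end{proof}

\subsection{Proof of the second main result}
Let $\mu$ and $Z$ be as in (\ref{eqcusp}), and put $a = \mu_1+\cdots+\mu_m$. For $x \in Z\setminus\{0\}$ we write $x_1 = e^{-s}$, where $s \geq 0$. For an integer $D \geq 1$, put $L_D = D^{m-1}/(e^3a)$. We first construct polynomials that are very small on a window of length $L_D$ in the variable $s$.

\begin{lemma}\label{lemmastep}
There is a constant $C_1$ with the following property. For every integer $D \geq 1$ and every $\sigma \geq C_1D^m$, there is a polynomial $Q$ of degree at most $mD$ with $Q(0) = 1$, such that for $x \in Z\setminus\{0\}$:
\begin{enumerate}
\item $|Q(x)| \leq 1$ if $s \geq \sigma$;
\item $\log|Q(x)| \leq -D^m$ if $\sigma \leq s \leq \sigma+L_D$;
\item $\log|Q(x)| \leq C_1D^m+aD(\sigma-s)$ if $s \leq \sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M = D^m$. The $M$ numbers $\lambda_\nu = \mu\cdot\nu$, for $\nu \in \{1,\ldots,D\}^m$, lie in $[a,aD]$, and the smallest one is $a$. By Remark \ref{remnorm}, they are at least $cD^{1-m}$ apart. Let $q$ be the distribution function of a sum of $M$ independent exponential random variables with rates $\lambda_\nu$. Its Laplace transform is $\zeta^{-1}\prod_\nu\lambda_\nu/(\zeta+\lambda_\nu)$. By partial fractions, for $s \geq 0$,
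\[
q(s) = 1+\sum_\nu c_\nu e^{-\lambda_\nu s}, \qquad c_\nu = -\prod_{\nu'\neq\nu}\frac{\lambda_{\nu'}}{\lambda_{\nu'}-\lambda_\nu}.
\]
The sum of the random variables is at least the one with rate $a$, and their joint density is at most $(aD)^M$. Therefore
\begin{equation}\label{eqq}
0 \leq q(s) \leq 1-e^{-as} \text{ for } s \geq 0, \qquad q(s) \leq \frac{(aDs)^M}{M!} \leq e^{-2M} \text{ for } 0 \leq s \leq L_D.
\end{equation}
If $\lambda_\nu$ is the $l$-th smallest rate, the separation gives
\[
|c_\nu| \leq \frac{(aD^m/c)^{M-1}}{(l-1)!(M-l)!} \leq \frac{(2aM/c)^{M-1}}{(M-1)!} \leq e^{2aM/c}.
\]
So $1+2^{mD}\sum_\nu|c_\nu| \leq e^{C_2M}$ for some constant $C_2$. Put $C_1 = C_2+2$ and
\[
Q(x) = 1+\sum_\nu c_\nu e^{\lambda_\nu\sigma}x^\nu.
\]
On $Z\setminus\{0\}$ we have $x^\nu = e^{-\lambda_\nu s}(1+\xi_\nu)$, where $|\xi_\nu| \leq (1+e^{-s})^{mD}-1 \leq (2^{mD}-1)e^{-s}$. Estimating term by term gives (3). For $s \geq \sigma$ we get
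\[
|Q(x)-q(s-\sigma)| \leq e^{C_2M}e^{-\sigma}e^{-a(s-\sigma)} \leq e^{-2M}e^{-a(s-\sigma)}.
\]
Combined with (\ref{eqq}), this gives (1) and (2).
\end{proof}

\begin{theorem}\label{thmlower}
There exist $c,C>0$ such that, for all large $n$ and all small $\delta>0$,
\[
c(\log n)^m \leq \log M_n(Z) \leq C(\log n)^m, \qquad c|\log\delta|^{1/m} \leq -\log V_Z[\delta] \leq C|\log\delta|^{1/m}.
\]
\end{theorem}
\begin{proof}
The upper bounds for $M_n(Z)$ and $V_Z[\delta]$ follow from Theorem \ref{thmupper}. For the lower bounds, fix an integer $p \geq 2^mme^3aC_1$, and define
\[
D_j = 1+\lfloor j/p\rfloor, \qquad \sigma_0 = C_1, \qquad \sigma_{j+1} = \sigma_j+L_{D_j} \qquad (j \in \N).
\]
Each of the values $1,\ldots,D_j-1$ occurs $p$ times before $D_j$, so
\begin{equation}\label{eqsigma}
\sigma_j \geq C_1+\frac{p(D_j-1)^m}{me^3a} \geq C_1D_j^m.
\end{equation}
Let $Q_j$ be the polynomial of Lemma \ref{lemmastep} for $D_j$ and $\sigma_j$. If $i<j$, then $D_j \leq (1+j-i)D_i$ and $\sigma_j-\sigma_i \leq (j-i)L_{D_j}$. By property (3), there is an integer $A \geq 2$ such that
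\[
\log|Q_j(x)| \leq (C_1+j-i)D_j^m \leq A^{j-i}D_i^m \quad\text{if } i<j \text{ and } \sigma_i\leq s\leq\sigma_{i+1}.
\]
In the same way, $\log|Q_j(x)| \leq C(1+j)^{m+1} \leq C_3A^j$ if $s \leq \sigma_0$, for a suitable constant $C_3$.

Put $R = 3A$, fix an integer $b \geq 2C_3e^{\sigma_0}$, and for $J \in \N$ consider
\[
P_J(x) = (1-x_1)^{bR^J}\prod_{j=0}^JQ_j(x)^{R^{J-j}}.
\]
Then $P_J(0) = 1$ and $\deg P_J \leq CR^J$. We check that $\|P_J\|_Z \leq 1$. If $s \geq \sigma_J$, every factor has modulus at most $1$. If $s \leq \sigma_0$, then
\[
\log|P_J(x)| \leq R^J\Big(-be^{-\sigma_0}+C_3\sum_{j\geq0}3^{-j}\Big) \leq 0.
\]
If $\sigma_i \leq s \leq \sigma_{i+1}$ with $i \leq J$, the factors with $j<i$ have modulus at most $1$. Therefore
\begin{equation}\label{eqwindow}
\log|P_J(x)| \leq R^{J-i}D_i^m\Big(-1+\sum_{l\geq1}3^{-l}\Big) \leq -\frac12.
\end{equation}

The arc $(t^{\mu_1},\ldots,t^{\mu_m})$, for $0 \leq t \leq e^{-\sigma_J}$, lies in $Z$, and each coordinate increases along it by at most $e^{-\sigma_J}$. By (\ref{eqwindow}), the values of $P_J$ at its endpoints differ by at least $1-e^{-1/2}$. Hence $\|\partial P_J/\partial x_i\|_Z \geq ce^{\sigma_J}$ for some $i$. By (\ref{eqsigma}), we have $\sigma_J \geq cJ^m$. For large $n$, we can choose $J \geq c\log n$ with $\deg P_J \leq n$, and we obtain $\log M_n(Z) \geq c(\log n)^m$.

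Finally, for small $\delta$ let $n$ be the least positive integer with $c(\log n)^m \geq |\log\delta|+1$. Then (\ref{eqcauchy}) gives $V_Z[\delta] \geq 1/n \geq \exp(-C|\log\delta|^{1/m})$.
\end{proof}

\subsection{Remarks about the proofs}\label{secdiscuss}

\begin{remark}
The map $\phi$, and the idea of substituting in its interpolation variables, are taken from \cite{vanhille}. There, the monomial behaviour of $\phi$ bounds the higher order derivatives, and the $C^1$-bound provides a factor that absorbs their singularities. Here, the monomial behaviour gives the expansions and the distance estimate of Proposition \ref{proparcs}. The $C^1$-bound allows us to replace a point by the endpoint of an arc that runs to a face of the cube. If $K = \Q$, a power substitution makes these arcs analytic, and one is close to the situation of \cite{pp}.
\end{remark}

\begin{remark}
The exponent has the same origin in both theorems. At distance $e^{-S}$ from the tip of a cusp, one can afford a factor $e^{CS}$ in the estimates. This allows about $S$ monomials, hence a degree $D \approx S^{1/r}$ in $r$ variables. Such polynomials act on windows of length about $D^{r-1}$ in the variable $s$. There are about $S^{1/r}$ windows, and each of them changes the Green function by a constant factor. Polynomial inequalities on transcendental curves themselves were studied by Bos, Brudnyi, Levenberg and Totik \cite{bblt}. The role of Diophantine approximation on the curves $(e^s,e^{\alpha s})$ was studied by Coman and Poletsky \cite{cp}, and Proposition \ref{propcontract}(2) is an estimate of the same kind. The function $q$ of Lemma \ref{lemmastep} is a classical type of M\"untz polynomial; see \cite{be} for such constructions.
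\end{remark}

\begin{remark}
Two questions remain open. For a field that is not Diophantine, such as $K = \R$, our exponent $k$ depends on the set, and we do not know whether one can take $k \leq m$. Furthermore, the proof uses that the arcs have only finitely many exponents below any bound. It therefore does not cover all polynomially bounded o-minimal structures, and we do not know whether the Markov factors are quasi-polynomial in that generality.
\end{remark}

\subsection{An application to polynomial meshes}\label{secappl}
Admissible meshes were introduced by Calvi and Levenberg \cite{cl} for discrete least squares approximation. They are sequences of finite sets $Y_n \subseteq E$, of polynomially growing cardinality, such that $\|P\|_E \leq C\|P\|_{Y_n}$ whenever $\deg P \leq n$. On a fat set, $Y_n$ must have at least $\binom{n+m}{m}$ points, and Kro\'o \cite{kroo} calls a mesh optimal if it has $O(n^m)$ points. Dai and Prymak \cite{dp} proved that convex bodies have optimal meshes. For fat subanalytic sets, Ple\'sniak \cite{meshes} constructed meshes that are optimal up to a logarithmic factor. By Theorem \ref{thmupper}, the images of suitable product grids under our charts are optimal, even when Markov's inequality fails.

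\begin{corollary}\label{cormesh}
Let $E \subseteq \R^m$ be a fat compact power-subanalytic set. There is a constant $C$ such that for each $n \geq 2$ there is a set $Y_n \subseteq E$ of at most $Cn^m$ points with $\|P\|_E \leq 2\|P\|_{Y_n}$ for all polynomials $P$ of degree at most $n$.
\end{corollary}
\begin{proof}
We may suppose that $E \subseteq (0,1)^m$. Let $g$ be one of the maps constructed in Proposition \ref{proparcs}. We first prove a holomorphic version of \cite[Lemmas 4.2 and 4.3]{vanhille}. For $h \in \PP$ and $\theta>0$, there is a $c>0$ such that, for every $v$, the function $h$ extends holomorphically to the polydisc $|\zeta_i-v_i|<cv_i$ and satisfies $|h(\zeta)/h(v)-1| \leq \theta$ there. This follows by induction on Definition \ref{defclass}, using positivity for sums and compactness for property (3). A partial derivative of a prepared function is a sum of bounded monomials multiplied by functions of $(b_1,\ldots,b_l)$ that are analytic near the closure of the image. So its composition with $\phi$ extends boundedly to such polydiscs. By the chain rule, $g$ extends to them with uniformly bounded first order derivatives.

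Substitute $v_i = 1/\cosh s_i$, with $s_i>0$. Fix all variables but one, and let $G(s)$ be the resulting function of the remaining variable. There is a constant $\rho>0$ such that, for each $s_0>0$, the map $G$ extends holomorphically near $B(s_0,\rho)$ and satisfies $|G(s)-G(s_0)| \leq e^{-s_0}$ on this disc. It maps the real diameter into $E$, since $1/\cosh s \in (0,1]$ for real $s$ and $E$ is closed.

Let $\deg P \leq n$ and $\|P\|_E = 1$, and put $H = nV_E[e^{-s_0}]$. By Lemma \ref{lemmaharm}(1), we have $|P\circ G| \leq e$ on $B(s_0,\rho/(2+2H))$. Hence $|(P\circ G)'(s_0)| \leq C(1+H)$. By the chain rule, this derivative is also at most $CM_n(E)e^{-s_0}$. So it is bounded by $W_n(s_0)$, where
\[
W_n(s) = C\min\big(1+nV_E[e^{-s}],\,M_n(E)e^{-s}\big).
\]
By Theorem \ref{thmupper}, the function $V_E[e^{-s}]$ is integrable on $(0,\infty)$ and $\log M_n(E) \leq Cn$. Therefore $\int_0^\infty W_n \leq Cn$.

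Choose a set $\Sigma_n \subseteq (0,\infty)$ of at most $Cn$ points such that every $s>0$ is joined to one of them by an interval on which $\int W_n \leq 1/(2m)$. Let $Y_n$ be the union, over all $g$, of the images of the grid $\Sigma_n^m$. Changing one variable at a time, we see that each value of $P$ on the interior of $E$ is within $1/2$ of a value on $Y_n$. As $E$ is fat, $\|P\|_{Y_n} \geq 1/2$.
\end{proof}

\end{document}
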